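\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem*{IntroA}{Simplified Theorem \ref{Thm: Boring}}
\newtheorem*{IntroB}{Corollary \ref{Cor: Crossing}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{Boring and Taut Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a knot is obtained by boring a split link along a non-trivial arc, then every non-trivial Dehn surgery on it carries a co-oriented taut foliation. This applies to all non-trivial band sums, and so to all ribbon knots of fusion number one. The same conclusion holds whenever a single crossing change lowers the genus of a knot by at least two, and so for every knot of unknotting number one and genus at least two. Thus all surgeries on these knots have the foliations which the L-space conjecture predicts. The foliations come from a sutured manifold hierarchy for the exterior of a meridian of the boring arc, regarded as a knot in the surgered manifold.
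\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boring and Dehn surgery}
Let $W\subset S^3$ be a genus two handlebody. Cutting $W$ along an essential disc $\alpha$ leaves a regular neighborhood of a knot or two-component link $L_\alpha$. The cocore of the 1--handle dual to $\alpha$ is an arc $\ob\alpha$ with its ends on $L_\alpha$. If a second essential disc $\beta$ cannot be isotoped off $\alpha$ then, in Taylor's terminology \cite{T1}, $L_\beta$ is obtained by \defn{boring} $L_\alpha$, and $\ob\alpha$ is the \defn{boring arc}. Band sums, crossing changes and rational tangle replacements are all examples. We call $\ob\alpha$ \defn{trivial} if some sphere disjoint from $L_\alpha$ meets it exactly once. A band sum along a trivial arc is a connected sum.

A long series of theorems says that boring a split link along a non-trivial arc produces a complicated knot with complicated surgeries. A non-trivial band sum is knotted \cite{S1}, has Property P \cite{Th}, has no reducible surgery \cite{T2}, and has no L-space surgery \cite{BM}. Taylor \cite{T1,T2} extended the first of these to general borings, following a program of Scharlemann \cite{S3}. There are parallel results for knots with unknotting number one \cite{ST1}.

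Each of these theorems rules out one way in which a surgery could be small. A co-oriented taut foliation rules out all of them at once. The L-space conjecture \cite{BGW,J4} predicts that, conversely, every irreducible rational homology sphere which is not an L-space carries such a foliation. We prove this for surgeries on the knots above. Write $K(r)$ for $r$--surgery on $K$.

\begin{IntroA}
Suppose that the knot $K$ is obtained by boring a split link along a non-trivial arc. Then $K(r)$ carries a co-oriented taut foliation for every $r\in\Q$.
\end{IntroA}

Nothing is assumed about the components of the split link. In particular the theorem covers every non-trivial band sum and every ribbon knot of fusion number one. The same method applies when the link being bored is a knot.

\begin{IntroB}
Suppose that a crossing change on $K$ lowers its genus by at least two. Then $K(r)$ carries a co-oriented taut foliation for every $r\in\Q$. In particular this holds if $K$ has unknotting number one and genus at least two.
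\end{IntroB}

The torus knots $T(2,n)$ show that ``two'' cannot be replaced by ``one''.

For an arbitrary non-trivial knot, taut foliations are known on $K(0)$ by Gabai \cite{G3} and on $K(r)$ for $r$ near $0$ by Li and Roberts \cite{LR}. Foliations on all non-trivial surgeries have been constructed by Roberts \cite{R} for hyperbolic fibered knots with zero fractional Dehn twist coefficient, by Delman and Roberts \cite{DR1,DR2} for many composite knots and for plumbings with a twisted band, and by Santoro \cite{Sa1,Sa2} for Whitehead doubles and for knots with suitable diagrams. These constructions start from an explicit fibration, surface or diagram. A band or an unknotting crossing can be arbitrarily complicated and does not provide one.

Our approach is to regard $a=\bd\alpha$ as a knot in $K(r)$, where it has genus one. Section \ref{Closing} gives a criterion, in terms of the complement of a Seifert surface for $a$, for the ambient manifold to carry a taut foliation. It asks for a sequence of decompositions, avoiding $a$, after which $a$ is parallel to a new curve in the horizontal boundary. The leaves which end on $a$ can then be continued along that curve. Section \ref{Annulus} produces the sequence, and Sections \ref{RM} and \ref{RTR} give the applications.

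Several ingredients are borrowed. Filling the linking circle of a band along its longitude is Gabai's device \cite{G4}, and the spiraling and thickening of leaves are his as well \cite{G1,G5}. Following a surface through a hierarchy by means of its index is due to Scharlemann \cite{S2}. Taylor \cite{T3} uses a band to keep track of a single suture in a hierarchy, and our annulus plays a similar role. Surfaces which swallow and follow the knot are a familiar source of persistent laminations; see \cite{DR2}.

\subsection{Notation}
Manifolds and surfaces are compact and oriented, apart from leaves and covering spaces. $\eta(\cdot)$ denotes a closed regular neighborhood and $|\cdot|$ the number of components. Foliations are $C^0$ and co-oriented. A foliation of a closed manifold is \defn{taut} if every leaf meets a closed transversal; see \cite{CKR} for the comparison with other definitions.

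\section{Sutured Manifold Theory}

\subsection{Definitions}
A \defn{sutured manifold} $(M,\gamma)$ is a 3--manifold with a union $T(\gamma)$ of torus components of $\bd M$ and a collection $\gamma$ of disjoint curves, the \defn{sutures}, dividing the rest of $\bd M$ into surfaces $R_+$ and $R_-$. We require that $R(\gamma)=R_+\sqcup R_-$ have no closed component. Co-orient $R_+$ outward and $R_-$ inward. $M$ is \defn{taut} if it is irreducible and $R_\pm$ are incompressible and Thurston norm minimizing in $H_2(M,\eta(\gamma)\cup T(\gamma))$.

Let $S\subset M$ be a properly embedded co-oriented surface without closed components, transverse to $\gamma$ and meeting each torus of $T(\gamma)$ in coherently oriented essential curves. The \defn{decomposition} $M|S$ is obtained by cutting along $S$. The copy of $S$ co-oriented outward is added to $R_+$, the other copy is added to $R_-$, and each annulus cut from $T(\gamma)$ receives one suture. The new sutures are the curves separating $R_+$ from $R_-$. Decomposing along two transverse surfaces in either order gives the same manifold with the same labels, hence the same sutured manifold.

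Call $S$ \defn{standard} if no curve of $\bd S$ bounds a disc in $R(\gamma)$ and no component of $S$ is a disc with boundary in $R(\gamma)$. A \defn{product disc} is a disc meeting $\gamma$ twice. A \defn{product annulus} has one boundary curve in $R_+$ and the other in $R_-$.

The \defn{index} of a surface $F$ is
\[
I(F)=-2\chi(F)+|\bd F\cap\gamma|.
\]
It is unchanged when $F$ is cut along a decomposing surface disjoint from $T(\gamma)$: cutting along an arc raises $\chi$ by one and creates one intersection with the sutures at each end of the arc.

Each component of $\bd S\cap R(\gamma)$ becomes part of a suture of $M|S$ on exactly one of its two sides. Call that side \defn{upstream} and the other \defn{downstream}. Suppose that some sutures of $M$ are \defn{marked} and that $S$ is disjoint from them. They remain marked in $M|S$, and the other sutures of $M|S$ are unmarked.

\begin{definition}
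A \defn{sink} of $S$ is a component of $R(\gamma)-\bd S$ which is adjacent to $\bd S$ and which, viewed in $M|S$, has no part of an unmarked suture in its boundary.
\end{definition}

Thus a sink lies downstream of every curve of $\bd S$ bounding it and touches no unmarked suture of $M$. If $S$ has no sinks then the horizontal boundary of $M|S$ again has no closed component.

\subsection{Tautness}
\begin{lemma}\label{Lem: Basic}
Let $(M,\gamma)$ be a sutured manifold.
\begin{enumerate}
\item If $S$ is standard and $M|S$ is taut, then $M$ is taut or is a solid torus without sutures.
\item If $M$ is taut and $S$ is a product disc, or a product annulus whose core is not null-homotopic, then $M|S$ is taut.
\item Suppose $M$ is taut and two sutures bound an annulus component of $R(\gamma)$ whose core is not null-homotopic. If deleting these sutures creates no closed component of $R(\gamma)$, then it leaves $M$ taut.
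\item If $M$ is taut and $k\subset M$ is a knot which is not null-homotopic, then $M-\interior\eta(k)$ is taut, with $\bd\eta(k)\subset T(\gamma)$. It stays taut if two parallel essential sutures are put on $\bd\eta(k)$.
\item If $M$ is irreducible, each of $R_\pm$ is a once-punctured torus or a pair of pants, and no suture bounds a disc, then $M$ is taut.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are \cite[Lemmas 3.5 and 3.12]{G1}.

For (3), let the annulus be $Q\subset R_-$. The new $R_-$ is incompressible. It is norm minimizing, since $Q$ could be added to any better representative. The new $R_+$ is homologous to it and has the same norm, so is also norm minimizing. It can therefore compress only in an annulus or torus component. The one component which has changed is not closed, and if it is an annulus then it has the same core as $Q$.

For (4), the drilled manifold is irreducible. A surface competing with $R_\pm$ in it can be capped off with annuli on $\bd\eta(k)$, and so competes in $M$.

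For (5), a compression of $R_\pm$ or a representative of norm zero would give a disc bounded by a suture, because $|\gamma|$ is odd.
\end{proof}

We use two theorems of Gabai.

\begin{theorem}[Gabai]\label{Thm: Hierarchy}
Let $X$ be an irreducible link exterior in $S^3$, let $T$ be a component of $\bd X$, and let $R$ be an incompressible, norm minimizing Seifert surface for the remaining components of the link, disjoint from $T$. There is a sequence of taut sutured manifolds
\[
X|R=V_0,\quad V_1=V_0|S_1,\quad\dots,\quad V_n=V_{n-1}|S_n
\]
in which each $S_i$ is standard, is disjoint from $T$ and has no sinks. The manifold $V_n$ is the disjoint union of a product sutured manifold and a manifold $E$ bounded by $T$ and a torus carrying sutures.
\end{theorem}

This is Step 1 in the proof of \cite[Theorem 1.8]{G2}. There it is assumed that every torus $I$--cobordant to $T$ in $X-R$ is parallel to $T$, and then $E=T\times I$. The general case follows by replacing $T$ with an outermost such torus, as for \cite[Corollary 2.4]{G2}. The surfaces $S_i$ are product discs or groomed surfaces \cite[Lemma 0.7]{G2}. They meet each component of $R(\gamma)$ in arcs, or in parallel, coherently oriented, non-separating curves, and so have no sinks. (A circle of $\bd S_i$ in a suture annulus is pushed into $R_+$, where the suture lies downstream of it.)

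When discussing foliations we thicken each suture to an annulus. A \defn{foliation of} $(M,\gamma)$ has $R_\pm$ as leaves, with their given co-orientations, and meets each suture annulus transversely in the suspension of a homeomorphism of $I$.

\begin{theorem}[{\cite[Theorems 4.2 and 5.1]{G1}}]\label{Thm: Gabai foliation}
A taut sutured manifold with $T(\gamma)$ empty and a suture on each component has a foliation in which every leaf meets a closed transversal or a transverse arc with ends in $R(\gamma)$.
\end{theorem}

The next lemma is our only use of Floer homology.

\begin{lemma}\label{Lem: Two Sides}
Let $V$ be connected and taut, with $\bd V$ the union of a torus $T=T(\gamma)$ and a connected surface. Let $A\subset V$ be an annulus with one boundary curve $\lambda$ on $T$ and the other meeting $\gamma$ twice. If $\lambda$ is not null-homotopic in $V$, then $V|A$ or $V|(-A)$ is taut.
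\end{lemma}

\begin{proof}
Put two sutures on $T$, parallel to $\lambda$ and disjoint from it. The result is taut and strongly balanced, and $\pm A$ are nice decomposing surfaces in the sense of \cite{J3}. By \cite[Theorem 1.4]{J2}, some $\mathrm{Spin}^c$ structure $\mathfrak s$ supports its sutured Floer homology. In the notation of \cite[Section 3]{J2}, put
\[
n(\pm A)=\langle c_1(\mathfrak s,t),[\pm A]\rangle-c(\pm A,t).
\]
Each $n(\pm A)$ is twice the obstruction to $\mathfrak s$ being outer for $\pm A$ \cite[Lemma 3.10]{J2}. Each is non-negative by the adjunction inequality of \cite{J3}. The definition of $c(\cdot,t)$ gives $n(A)+n(-A)=I(A)=2$. So $\mathfrak s$ is outer for one of $\pm A$.

By \cite[Theorem 1.3]{J2}, the corresponding decomposition has non-zero Floer homology. It is irreducible, so it is taut \cite[Proposition 9.18]{J1}. It is $V|(\pm A)$ with two extra sutures parallel to $\lambda$, and Lemma \ref{Lem: Basic}(3) removes them.
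\end{proof}

\section{Foliating a Closed Manifold}\label{Closing}

\begin{definition}
A sutured manifold $M_0$ with some marked sutures is \defn{closable} if there is a sequence of decompositions $M_0,M_1,\dots,M_n$, along surfaces which miss the marked sutures and have no sinks, such that:
\begin{itemize}
\item $M_n$ is taut;
\item $M_n$ contains an annulus $A'$ joining a marked suture $a_0$ to a curve $c'$ in $R_\epsilon$, where $\epsilon=\pm$;
\item the component of $R_\epsilon-c'$ adjacent to $a_0$ is also adjacent to an unmarked suture.
\end{itemize}
\end{definition}

\begin{MainThm}
Let $a$ be a knot in a rational homology sphere $Y$. Let $\Sigma$ be a union of disjoint Seifert surfaces of positive genus, all inducing the same orientation on $a$. Let $M_0$ be the result of decomposing the exterior of $a$ along $\Sigma$, and mark all of its sutures. If $M_0$ is taut and closable, then $Y$ carries a taut foliation.
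\end{MainThm}

We first check that Gabai's spiraling construction \cite[Section 5]{G1} needs only the absence of sinks.

\begin{lemma}\label{Lem: Spiral}
Suppose that $T(\gamma)$ is empty and that $S\subset M$ misses the marked sutures and has no sinks. Then every foliation of $M|S$ extends to a foliation of $M$, obtained by regluing along $S$ and adding collars to $R(\gamma)$. A leaf which meets an unmarked suture annulus of $M|S$, or the interior of an added collar, is either non-compact or meets an unmarked suture annulus of $M$.
\end{lemma}

\begin{proof}
Reglue the two copies of $S$. This gives a foliated copy of $M$ whose horizontal boundary is a staircase. The treads are the components of $R(\gamma)-\bd S$. Over each component $\kappa$ of $\bd S\cap R(\gamma)$ there is a riser $\kappa\times I$. It is part of an unmarked suture annulus of $M|S$, and it faces downstream.

Let $R$ be a component of $R(\gamma)$ meeting $\bd S$, and put $C=\bd S\cap R$. Let $\widetilde R\to R$ be the (possibly disconnected) $\Z$--cover dual to $C$. On the complement of the preimage of $C$ there is an integer valued function $h$ which increases by one on passing downstream across a curve. The deck transformation $\tau$ increases $h$ by one. Let $\Omega$ be the closure of $\{h\geq0\}$. Its frontier is a copy of $C$, and $\{h=0\}$ is a copy of $R-C$.

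Every compact component of $\Omega$ reaches the preimage of an unmarked suture, since otherwise a region of it on which $h$ is largest would project to a sink. So no component of $\Omega$ is a compact surface bounded only by closed curves of $C$. The closed curves of $C$ in any component are therefore part of a free basis for its fundamental group. Hence $\Omega\times I$ has a foliation transverse to the $I$--fibers with any prescribed holonomy around these curves. Choose one which agrees on $C\times I$ with the foliation of the risers. The arcs of $C$ impose no condition.

Glue $C\times I$ to the risers, glue $\{h=0\}\times\{0\}$ to the treads, and glue $(x,1)$ to $(\tau x,0)$ for each $x\in\Omega$. This adds a foliated collar $R\times[0,\infty)$. Complete it with the leaf $R\times\{\infty\}$, and do the same for every $R$.

The suture annuli of $M$ are now unions of rectangles and annuli, each foliated transversely to its $I$--fibers. We may choose the fibers in $M|S$ so that none joins two arcs of $S$. The fibers then join up into arcs running from $R_-$ to $R_+$, so the foliations on the suture annuli are suspensions.

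A leaf which meets a suture annulus runs all the way around it. So a leaf meeting an unmarked suture annulus of $M|S$ either meets an unmarked suture annulus of $M$ or enters $\Omega\times I$. A leaf entering $\Omega\times I$ covers a component of $\Omega$. If that component is non-compact then so is the leaf. If it is compact then the leaf reaches an unmarked suture annulus of $M$.
\end{proof}

\begin{remark}
The construction uses the given foliation only on the unmarked suture annuli of $M|S$. It therefore applies equally when some region of $M|S$ disjoint from those annuli has been left unfoliated.
\end{remark}

\begin{proof}[Proof of the Main Theorem]
Let $T=\bd\eta(a)$. Since $Y$ is a rational homology sphere, each component of $M_0$ has exactly one suture. Also, each component of each $M_i$ has connected boundary, being a complementary region of a connected set. Since $M_0$ is taut and $\Sigma$ has positive genus, no marked suture is null-homotopic in $M_0$. After reversing all co-orientations if necessary, we may assume that $c'\subset R_+$.

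\subsubsection*{Step 1: Removing the annulus}
Let $G$ be a neighborhood of $A'$ in $M_n$. It meets $\bd M_n$ in the suture annulus of $a_0$ and in an annulus $C_{\rm top}\subset R_+$ around $c'$. The frontier of $G$ consists of two annuli. One, $C_1$, joins $R_-$ to $R_+$. The other, $C_0$, joins $R_+$ to itself. Let $M'$ be the closure of $M_n-G$. Make it a sutured manifold by taking $C_1$ as a suture annulus and adding $C_0$ to $R_+$. The last condition in the definition of closable says that the component of $R_+$ containing $C_0$ is not closed.

Push the curve $a_0\subset\bd A'$ into $R_-$, so that $A'$ is a product annulus. Then $M_n|A'$ is $M'$ with two extra sutures in $C_0$. By Lemma \ref{Lem: Basic}(2) and (3), $M'$ is taut. Give it a foliation from Theorem \ref{Thm: Gabai foliation}. There are no closed leaves: a closed leaf would bound a region disjoint from $\bd M'$, and so could meet no closed transversal and no transverse proper arc. By attaching a collar, we may assume that the foliation is a product near $R_+$.

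Enlarge $G$ by the part $C_0\times I$ of this collar. Let $C_{\rm bot}$ be the inner copy of $C_0$. The two vertical sides of $C_0\times I$ are foliated by circles. Let $C_R$ be the one adjacent to $C_{\rm top}$.

\subsubsection*{Step 2: Foliating the complement of a solid torus}
Apply Lemma \ref{Lem: Spiral} $n$ times, leaving $G$ unfoliated, and then reglue along $\Sigma$. This foliates the complement in $Y$ of the solid torus $U=G\cup\eta(a)$. Its boundary is the union of four longitudinal annuli,
\[
\bd U=C_L\cup C_{\rm top}\cup C_R\cup C_{\rm bot}.
\]
Here $C_L$ consists, in order of increasing co-orientation, of the other vertical side of $C_0\times I$, the part of $T$ not in $G$, and $C_1$. The annuli $C_{\rm top}$ and $C_{\rm bot}$ lie in leaves, while $C_L$ and $C_R$ are foliated as suspensions. The holonomy of $C_R$ is the identity, and that of $C_L$ is the identity near both ends.

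All sutures of $M_0$ are marked. So Lemma \ref{Lem: Spiral} and induction give:
\begin{itemize}
\item[$(*)$] every leaf meeting an unmarked suture annulus of some $M_i$, or the interior of an added collar, is non-compact.
\end{itemize}
The marked suture annuli lie on $T$. A closed leaf disjoint from $U$ would therefore be a closed leaf of $M'$, and so there is none.

\subsubsection*{Step 3: Filling the solid torus}
Let $D_0$ be the component of $R_+(M_n)-c'$ adjacent to $C_R$. Each leaf through $C_R$ contains a parallel copy of $D_0$. There are two cases.
\begin{itemize}
\item[(i)] $D_0$ is adjacent to an unmarked suture. Then every leaf through $C_R$ is non-compact, by $(*)$.
\item[(ii)] $D_0$ is not adjacent to an unmarked suture. Then it is not adjacent to $a_0$ either. It does not lie on both sides of $c'$, since $R_+$ has no closed component. So $D_0$ has just one boundary curve, and it has positive genus because $c'$ is not null-homotopic.
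\end{itemize}

Choose a circle $\delta$ of the foliation in the interior of $C_R$ whose leaf $D$ contains neither $C_{\rm top}$ nor $C_{\rm bot}$. Blow $D$ up to $D\times I$, with the product foliation \cite[Section 2]{G5}. Let $f$ be the resulting holonomy of $C_L$. It is still the identity near both ends.

We now change the foliation of $D\times I$ so that the holonomy around $\delta\times I$ is a copy of $f$, without changing it over the rest of $\bd D$. In case (i), choose a proper ray in $D$ which starts on $\delta$ and otherwise misses $\bd D$. Cut $D\times I$ over this ray and reglue by $f$. In case (ii), $D$ is a copy of $D_0$, and we use the fact that every orientation preserving homeomorphism of $I$ is a commutator.

The holonomy of $C_R$ is now a copy of $f$ with an identity interval added at each end, and this is conjugate to $f$. So the foliation extends across $U\cong C_L\times I$ as a product. We have foliated $Y$.

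\subsubsection*{Step 4: Tautness}
A leaf meeting no closed transversal is a torus \cite{Go}, so it suffices to rule out torus leaves. By Step 2, a closed leaf $F$ must meet $U$, and hence $C_R$. In case (i) this is impossible. In case (ii), cut $F$ along its circles of intersection with $C_L\cup C_R$. No piece is a disc, since no marked suture is null-homotopic in $M_0$. Some piece is a finite cover of $D_0$. Hence $\chi(F)<0$.
\end{proof}

\section{Constructing the Annulus}\label{Annulus}

The purpose of this section is to find closable sutured manifolds. We work in the following setting. The knot $c\subset S^3$ is unknotted, $T=\bd\eta(c)$, and $\lambda\subset T$ is the preferred longitude. The manifold $X$ is the exterior of a link having $c$ as a component. We assume that $X$, $T$ and a connected surface $R$ satisfy the hypotheses of Theorem \ref{Thm: Hierarchy}. Write $V_0(\infty)$ and $V_0(\lambda)$ for the fillings of $V_0=X|R$ along the meridian and along $\lambda$.

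\begin{theorem}\label{Thm: Annulus}
Suppose that:
\begin{itemize}
\item $V_0$ contains an annulus $A$ joining $\lambda$ to a curve which meets the sutures twice;
\item $c$ is not null-homotopic in $V_0(\infty)$;
\item $V_0(\lambda)$ is not taut.
\end{itemize}
Then for one of the two co-orientations of $A$, the manifold $V_0|A$, with the suture on $T$ marked, is closable.
\end{theorem}

We follow $A$ through the sequence given by Theorem \ref{Thm: Hierarchy}. Let $V$ be a taut sutured manifold obtained from $V_0$ by decompositions disjoint from $T$. A \defn{trace} in $V$ is a disjoint union $\mc A$ of product discs and one annulus, the \defn{trace annulus}, which joins $\lambda$ to a curve meeting the sutures twice. Note that $I(\mc A)=2$. Call $(V,\mc A)$ \defn{finished} if, after decomposing along the product discs, there is an annulus which joins $\lambda$ to $R(\gamma)$ and is disjoint from the trace annulus.

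If $S\subset V$ is transverse to $\mc A$, call the components of $\mc A\cap(V|S)$ \defn{pieces}. Say that $S$ is \defn{adapted} to $\mc A$ if every piece meets the sutures of $V|S$. In that case $S\cap\mc A$ contains no circle. The piece meeting $T$ is then an annulus of index at least two, and the other pieces are discs of non-negative index. As the total index is two, the pieces form a trace in $V|S$.

\subsection{Adapting a surface to a trace}
\begin{lemma}\label{Lem: Adapt}
Suppose that $(V,\mc A)$ is not finished. Let $S\subset V$ be standard, disjoint from $T$ and without sinks, and suppose that $V|S$ is taut. Then one of the following holds:
\begin{enumerate}
\item $S$ can be isotoped to be adapted to $\mc A$;
\item there is a surface $S^*$, disjoint from $T$, without sinks and adapted to $\mc A$, such that $V|S^*$ is taut and, with the resulting trace, finished.
\end{enumerate}
\end{lemma}

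\begin{proof}
Let $A$ denote the trace annulus. Isotope $S$, keeping $\gamma$ invariant, to minimize first $|\bd S\cap\bd\mc A|$ and then $|S\cap\mc A|$.

\textbf{Claim:} Every disc piece meets the sutures.

Suppose that a disc piece $\Delta$ does not. Then $\bd\Delta$ bounds a disc $D$ in the horizontal boundary of $V|S$. Since $S$ is standard, $D$ contains no closed curve of $\bd S$. If $\bd\Delta\subset S$ then $D\subset S$, and an isotopy across the ball bounded by $D\cup\Delta$ lowers $|S\cap\mc A|$. It follows that no circle of $S\cap\mc A$ bounds a disc in $\mc A$. Since $\mc A$ is incompressible, none bounds a disc in $S$.

So arcs of $\bd S$ cut $D$. An outermost arc cuts off a disc lying either in $R(\gamma)$ or in $S$. In the first case there is a bigon between $\bd S$ and $\bd\mc A$, contrary to minimality. In the second case, pass to an outermost subdisc $\delta\subset S$. Its interior misses $\mc A$, and its boundary consists of an arc in $R(\gamma)$ and an arc $\kappa\subset\mc A$. Both ends of $\kappa$ lie on the same arc of $\bd\mc A-\gamma$.

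If $\kappa$ cuts off from $\mc A$ a disc missing $\gamma$, then the union of that disc with $\delta$ has boundary in $R(\gamma)$. This boundary bounds a disc in $R(\gamma)$, and again there is a bigon. Otherwise $\kappa\subset A$, and boundary compressing $A$ along $\delta$ gives an annulus from $\lambda$ to $R(\gamma)$ which can be pushed off $\mc A$. Then $(V,\mc A)$ is finished. This proves the claim.

If the piece meeting $T$ also meets the sutures, then (1) holds. Suppose it does not. Let $S'$ be the double curve sum of $S$ with $k$ pushed-in copies of $R_+$ and $k$ of $R_-$, whose boundaries run parallel to the sutures and close to them. Since $S$ has no sinks, $S'$ has no sinks and no closed components.

The manifold $V|S'$ is obtained from $V|S$ by attaching products along product discs and annuli, so it is taut. Correspondingly, the pieces for $S'$ are obtained from those for $S$ by attaching vertical rectangles along their arcs of intersection with the suture annuli. So every piece for $S'$ has non-negative index, and the piece meeting $T$ still misses the sutures.

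Let $\Delta$ be the piece for $S'$ which contains a core curve of $A$ and is, among such pieces, farthest from $T$. It meets the outer boundary of $A$. We show that it meets the sutures when $k$ is large.

Since $S'$ misses $T$, there is an integer valued function $h$ on $A-S'$ which increases by one across $S'$ in the direction of the co-orientation. Choose an arc in $A$ from $T$ to a point of $\gamma\cap\bd A$, missing the added copies of $R_\pm$, and normalize $h$ to vanish at that point. On this arc $|h|$ is bounded independently of $k$. The arc meets $\Delta$, so $|h(\Delta)|$ is bounded independently of $k$.

On the other hand, consider a segment of the outer boundary of $A$ cut off by $\bd S'$. If it contains a point of $\gamma$, or lies between two of the added copies, then it meets a suture of $V|S'$. Every other segment lies beyond all $k$ copies of $R_+$ or of $R_-$, and there $|h|$ is at least $k$ minus a constant. So for large $k$ the piece $\Delta$ meets the sutures.

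In particular $\Delta$ is not the piece meeting $T$, and its inner boundary is a circle $c'$ of $S'\cap A$. Let $M'=(V|S')(\infty)$. The piece meeting $T$ is an annulus from $\lambda$ to the horizontal boundary. Put two sutures parallel to $\lambda$ on $T$ so that this piece is a product annulus. Decomposing along it gives $M'$ with extra pairs of parallel sutures. So $M'$ is taut, by Lemma \ref{Lem: Basic}(2) and (3).

Now let $c^*$ be a core curve of $\Delta$ close to $c'$. There is an isotopy of $V(\infty)$, supported near the part of $A$ between $c^*$ and $c$, which takes $c^*$ to $c$ and the part of $A$ outside $c^*$ onto $A$. Let $S^*$ be the image of $S'$. Then $V|S^*\cong M'-\interior\eta(c^*)$, which is taut by Lemma \ref{Lem: Basic}(4). The pieces for $S^*$ are the part of $\Delta$ outside $c^*$ and discs of non-negative index, so $S^*$ is adapted to $\mc A$. The part of $\Delta$ between $c^*$ and $c'$ shows that the resulting pair is finished.
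\end{proof}

\subsection{The end of the sequence}
\begin{lemma}\label{Lem: End}
If $V_n$ is the last term of the sequence in Theorem \ref{Thm: Hierarchy} and $\mc A$ is a trace in $V_n$, then $(V_n,\mc A)$ is finished.
\end{lemma}

\begin{proof}
The trace annulus lies in $E$ and joins $\lambda$ to a curve $s$ on the torus $T'=\bd E-T$. Put $E_0=E\cup\eta(c)$. The curve $s$ is unknotted in $S^3$, is not null-homotopic in $E_0$, and receives its preferred framing from $T'$. The last fact implies that $s$ is a meridian or preferred longitude of a solid torus bounded by $T'$. If $E_0$ is a solid torus then $s$ is a longitude of it. Otherwise the complementary solid torus is knotted and $s$ is its meridian. In both cases the filling $E_0(s)$ is $S^3$.

Since $c$ is parallel to $s$, the manifold $E(\lambda)$ is the connected sum of $E_0(s)$ and a solid torus with meridian $s$. So it is just that solid torus. If the sutures on $T'$ were not parallel to $s$, then $V_n(\lambda)$ would be taut. By Lemma \ref{Lem: Basic}(1), so would $V_0(\lambda)$, contrary to hypothesis. Thus $s$ is parallel to the sutures.

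The torus $T'$ is incompressible in $E$, because $E$ is irreducible and has two boundary components. So decomposing along the product discs of $\mc A$ only cuts balls off $E$. After doing this, $s$ is still parallel to the sutures and meets them twice, so one of its arcs cuts a bigon from $R(\gamma)$. Take a parallel copy of the trace annulus on the side of the bigon and push its boundary across the bigon. This is the required annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Annulus}]
Start with the trace $\mc A_0=A$ and apply Lemma \ref{Lem: Adapt} to $S_1,S_2,\dots$ in turn, stopping at the first finished pair. By Lemma \ref{Lem: End} we do reach one. Renaming, we have taut manifolds $V_0,\dots,V_j$ with traces $\mc A_0,\dots,\mc A_j$. Each $V_{i+1}$ equals $V_i|S_{i+1}$, where $S_{i+1}$ has no sinks and is adapted to $\mc A_i$. The pair $(V_j,\mc A_j)$ is finished.

Decompose $V_j$ along the product discs of $\mc A_j$. The result is taut, however the discs are co-oriented. The component containing $T$ has just one other boundary component, because $R$ is connected and closed surfaces in $S^3$ separate. By Lemma \ref{Lem: Two Sides}, we can co-orient $A$ so that $V_j|\mc A_j$ is taut. Put
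\[
M_i=V_i|\mc A_i .
\]
Since the order of decomposition does not matter, $M_{i+1}$ is obtained by decomposing $M_i$ along $S_{i+1}\cap M_i$. This surface misses the marked suture.

Suppose that $S_{i+1}\cap M_i$ has a sink $\Omega$. Every piece of $\mc A_{i+1}$ has boundary in both $R_+$ and $R_-$ of $V_{i+1}$. So each of its two copies in $M_{i+1}$ is adjacent to an unmarked suture, and $\Omega$ contains no such copy. Nor can $\Omega$ be adjacent to $\bd\mc A_i$: along any such edge it would either continue onto a copy of a piece or meet an unmarked suture. So $\Omega$ is a sink of $S_{i+1}$ in $V_i$, a contradiction.

Finally, since $(V_j,\mc A_j)$ is finished, $M_j$ contains an annulus from the marked suture to a curve $c'\subset R_\epsilon$ which misses both copies of the trace annulus. The copy lying in $R_\epsilon$ is adjacent both to the marked suture and to an unmarked one. Hence $M_0=V_0|A$ is closable.
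\end{proof}

\section{Refilling Meridians}\label{RM}

Return to a genus two handlebody $W\subset S^3$ with an essential disc $\alpha$. Put $N=S^3-\interior W$, $a=\bd\alpha$ and $L=L_\alpha$. Let $B\subset W$ be a ball neighborhood of $\ob\alpha$ meeting $L$ in two arcs, which are separated by $\alpha$. Then $\bd N$ is the union of two tubes around the arcs of $L-B$ and two pairs of pants $P_+,P_-\subset\bd B$ which meet along $a$.

We place sutures on $\bd N$ as in \cite[Section 4]{T1}. If $L$ has two components, the only suture is $a$, and $R_\pm$ are once-punctured tori. If $L$ is a knot, each tube joins $P_+$ to $P_-$. The sutures are then $a$ and a meridian of each tube, and $R_\pm$ are pairs of pants. In both cases we mark $a$. There are two ways to choose which side is $R_+$.

The arc $\ob\alpha$ is trivial exactly when $a$ bounds a disc in $N$. If it is non-trivial, which is automatic when $L$ is a knot, then $N$ is taut by Lemma \ref{Lem: Basic}(5).

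Call a Seifert surface \defn{taut} if its complementary sutured manifold is taut. Say that $\ob\alpha$ is \defn{obstructing} if it is non-trivial and, for some orientation of $L$, no taut Seifert surface for $L$ is disjoint from the interior of $\ob\alpha$. By Lemma \ref{Lem: Basic}(1), a split link has no taut Seifert surface. So for a split link every non-trivial arc is obstructing.

\begin{proposition}\label{Prop: Closable}
If $\ob\alpha$ is obstructing then $N$ is closable, for one of the two choices of $R_+$.
\end{proposition}

\begin{proof}
Attach a band to $L$ along $\ob\alpha$, inside $B$ and compatibly with the orientation, to obtain a knot or link $J$. The curve $a$ is an unknot encircling the band, and it will be the knot $c$ of Section \ref{Annulus}. Let $X$ be the exterior of $J\cup a$. The disc $\alpha$ meets $X$ in a pair of pants $P$, and cutting $X$ along $P$ gives $N$. Since $N$ is irreducible and $P_\pm$ are incompressible in it, $X$ is irreducible.

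The total linking number of $a$ with $J$ is zero. So there is an incompressible Seifert surface $R$ for $J$ which is disjoint from $a$ and norm minimizing in $X$. It meets $P$ in one arc and some circles. Inessential circles can be removed by isotopy. The others are parallel to $a$, and are removed by shrinking $a$ inside $\alpha$. We may therefore assume that $R\cap P$ is a single arc. This arc joins the two edges of the band, so $R$ is connected.

Cutting $R$ along the arc gives a surface $R'\subset N$. It extends to a Seifert surface for $L$ missing the interior of $\ob\alpha$. Cutting $P$ along the arc gives an annulus $A$ in $V_0=X|R$, joining $\lambda$ to a curve which meets the sutures twice.

The manifold $V_0(\infty)$ deformation retracts to $N$ cut along $R'$, and $a$ is not null-homotopic in $N$. So $a$ is not null-homotopic in $V_0(\infty)$. In $V_0(\lambda)$, the annulus $A$ caps off to a product disc, and decomposing along this disc gives the sutured complement of $R'$ in $S^3$. Since $\ob\alpha$ is obstructing, this complement is not taut. By Lemma \ref{Lem: Basic}(2), $V_0(\lambda)$ is not taut. Theorem \ref{Thm: Annulus} now shows that $V_0|A$ is closable for one co-orientation of $A$.

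Both $V_0|A$ and $N|R'$ are $X$ cut along $R\cup P$. Choose $R_+\subset\bd N$ so that the two copies of $P$ get the same labels in both. The labels then differ only on the two rectangles cut from the tubes, and this changes the sutures by an isotopy. So $N|R'=V_0|A$.

It remains to see that $R'$ has no sinks in $N$. If $L$ has two components, $\bd R'$ meets each of $R_\pm$ in one non-separating curve. If $L$ is a knot, it meets each in one arc joining the two unmarked sutures. In neither case is there a sink.
\end{proof}

Now suppose that $\alpha$ is separating, that $\beta$ is non-separating, and that they cannot be made disjoint. Put $K=L_\beta$. Let $W(r)$ be the result of $r$--surgery on $K\subset W$. It is a handlebody, obtained by attaching a 1--handle with cocore $\beta$ to the surgery solid torus. The next lemma rests on an observation about meridional arcs in \cite[Section 4]{T1}.

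\begin{lemma}\label{Lem: Loops}
If $r\neq\infty$ then $a$ does not bound a disc in $W(r)$.
\end{lemma}

\begin{proof}
Let $a$ meet $\bd\beta$ minimally, and cut $\bd W$ along $\bd\beta$. This gives $\bd\eta(K)$ with two holes. Call an arc of $a$ a loop if both its ends lie on the same hole. The two holes carry equally many endpoints, and hence equally many loops.

Every loop is essential in the torus. Otherwise, by minimality, it would cut off a disc containing the other hole, and that hole would have no loops. Loops at different holes are disjoint, so all loops have the same slope.

If $a$ bounds a disc in $W(r)$, an outermost arc of intersection of that disc with $\beta$ exhibits a loop of slope $r$. Since $a$ bounds $\alpha$ in $W=W(\infty)$, the common slope is $\infty$.
\end{proof}

\begin{theorem}\label{Thm: Boring}
Suppose that the knot $K$ is obtained by boring a two-component link along an obstructing arc. Then $K(r)$ carries a co-oriented taut foliation for every $r\in\Q$.
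\end{theorem}

\begin{proof}
Suppose first that $r\neq0$, so that $K(r)=N\cup W(r)$ is a rational homology sphere. The two halves of $\bd W$ are genus one Seifert surfaces for $a$ in $K(r)$. Decomposing the exterior of $a$ along them gives the disjoint union of $N$ and $W(r)$, each with the single suture $a$. We may choose the orientation so that $R_+\subset\bd N$ is as in Proposition \ref{Prop: Closable}.

Both components are taut, by Lemmas \ref{Lem: Basic}(5) and \ref{Lem: Loops}. Their union is closable because $N$ is. The Main Theorem gives the foliation.

In particular $K$ is non-trivial, since $S^3$ has no taut foliation. The case $r=0$ is then \cite[Corollary 8.2]{G3}.
\end{proof}

Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for $L$.

\begin{corollary}\label{Cor: Band}
$K(r)$ carries a co-oriented taut foliation for every $r\in\Q$ if $K$ is any of the following:
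\begin{enumerate}
\item a band sum of two knots along a non-trivial band;
\item a non-trivial ribbon knot of fusion number one;
\item a knot from which a coherent band move produces a non-split link $L$ with $\chi(L)>\chi(K)+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $K$ is obtained by boring a two-component link along the core of a band. In (1) the link is split and the core is non-trivial, and (2) is a special case of (1). In (3) the core is non-trivial because $L$ is not split. If a taut Seifert surface for $L$ missed the interior of the core, adding the band would give a Seifert surface for $K$ of Euler characteristic $\chi(L)-1>\chi(K)$. So the core is obstructing.
\end{proof}

\section{Rational Tangle Replacement}\label{RTR}

Suppose now that $L=L_\alpha$ is a knot. The pair $(B,B\cap L)$ is a rational tangle with trivializing disc $\alpha$. Replace it by a rational tangle at distance $d$, in the sense of \cite[Section 7]{T1}. If $d$ is even, the new strands join the same pairs of endpoints as the old ones. The result is then a knot $K$, and each of its strands in $B$ has both ends in $P_+$ or both ends in $P_-$. A crossing change is the case $d=2$.

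\begin{theorem}\label{Thm: RTR}
Suppose that $K$ is obtained from a knot by a rational tangle replacement of even distance $d\geq2$ along an obstructing arc. Then $K(r)$ carries a co-oriented taut foliation for every $r\in\Q$.
\end{theorem}

\begin{proof}
As before, it suffices to treat $r\neq0$. Let $H$ be the exterior of $K\cap B$ in $B$, and let $U_r$ be the surgery solid torus. Then
\[
K(r)=H\cup(N\cup U_r).
\]
The curve $a$ separates the genus two surface $\bd H$ into two Seifert surfaces for $a$. Decomposing along them gives $H$ and $N\cup U_r$, each with the single suture $a$. Since $d\neq0$, the curve $a$ does not bound a disc in $H$. So $H$ is taut.

The manifolds $N$ and $U_r$ meet along the two tubes of $\bd N$. Co-orient one tube into $N$ and the other out of $N$, and decompose $N\cup U_r$ along both. Their boundaries cut each of $R_\pm$ into a pair of pants and an annulus, and each of these regions lies upstream of one of the two curves. So there are no sinks.

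The result is the disjoint union of $N$, with the sutures of Section \ref{RM}, and the solid torus $U_r$, with two sutures parallel to the meridian of $K$. Since $r\neq\infty$, both are taut. Hence $N\cup U_r$ is taut. Orient the Seifert surfaces so that $N$ is closable, using Proposition \ref{Prop: Closable}. Then $H\sqcup(N\cup U_r)$ is taut and closable, and the Main Theorem applies.
\end{proof}

\begin{corollary}\label{Cor: Crossing}
Suppose that a crossing change on $K$ lowers its genus by at least two. Then $K(r)$ carries a co-oriented taut foliation for every $r\in\Q$. In particular this holds if $K$ has unknotting number one and genus at least two.
\end{corollary}

\begin{proof}
Let $L$ be the result of the crossing change. Then $K$ is obtained from $L$ by forming a clasp along an arc $\ob\alpha$, which is a replacement of distance two. Suppose that a taut Seifert surface for $L$ missed the interior of $\ob\alpha$. It has minimal genus, and extending it along $\ob\alpha$ gives a surface bounded by $K$ with a single clasp singularity. Resolving the clasp adds one to the genus, so $g(K)\leq g(L)+1$. This contradicts the hypothesis. So $\ob\alpha$ is obstructing.
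\end{proof}

\begin{remark}
The knots of unknotting number one and genus one are the doubled knots \cite{ST2}. Our argument does not apply to them, but apart from the trefoils they are covered by \cite{R,DR1,Sa1}. Together with those papers, Corollary \ref{Cor: Crossing} shows that the trefoils are the only knots of unknotting number one with a non-trivial surgery that carries no taut foliation.
\end{remark}

We finish with the consequences for surgery. For band sums these recover the theorems quoted in the introduction.

\begin{corollary}
Let $K$ be as in Theorem \ref{Thm: Boring} or Theorem \ref{Thm: RTR}. Then for every $r\in\Q$ the manifold $K(r)$ is irreducible, has infinite fundamental group, and is not an L-space. In particular $K$ satisfies the cabling conjecture and is not a cable knot. For every integer $n\neq0$, the group $\pi_1(K(1/n))$ is left-orderable, so the full L-space conjecture holds for $K(1/n)$.
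\end{corollary}

\begin{proof}
$K(0)$ is irreducible by \cite{G3}, and has infinite first homology. A rational homology sphere with a taut foliation is irreducible with infinite fundamental group, by the theorems of Novikov and Rosenberg, and is not an L-space \cite{OS,Bo,KR}. An integer homology sphere with a co-oriented taut foliation has left-orderable fundamental group \cite{BB}.
\end{proof}

We have not shown that $\pi_1(K(r))$ is left-orderable for the remaining slopes. That part of the L-space conjecture is left open here.

\end{document}
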